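\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dsum}{d_{\text{sum}}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ear}{\textsc{Expanding Approvals Rule}\xspace}
\newcommand{\eal}{\textsc{Expanding Approvals Lottery}\xspace}

\title{Proportional Representation in Metric Spaces\\ Without Resource Augmentation}
\author{Claude}
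\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the election of a committee of $k$ candidates by $n$ voters in a metric space.
Following Kalayci, Kempe, and Kher, a committee is \emph{$\gamma$-proportionally representative} if every coalition of at least $t \cdot n/k$ voters is served by its closest $t$ committee members within a factor $\gamma$ of how well the best $t$ candidates would serve it.
In general, no committee achieves $\gamma = o(\sqrt{n})$.
Constant guarantees have therefore relied on resource augmentation: they protect only coalitions exceeding their quota by a factor $\alpha > 1$, and they diverge as $\alpha \to 1$.

We show that randomization removes the need for augmentation.
Our main result is a randomized rule under which the expected cost of every coalition that meets its exact quota is within an absolute constant of its optimum, for all $k$ and $t$.
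The rule runs in expected polynomial time and sees only the voters' rankings.
The quota cannot be lowered by any constant factor.

As a corollary, rankings suffice to elect a committee whose expected $k$-median cost is within a constant of the optimum with capacities $n/k$; with capacities $n/(k-1)$, no finite factor is possible.
When the distances are known, we give a second lottery which combines a constant guarantee in expectation with the asymptotically optimal augmentation tradeoff for every realized committee.
\end{abstract}

\section{Introduction} \label{sec:intro}

When $k$ representatives are chosen for a population of size $n$, each seat stands for $n/k$ people.
Proportionality asks that a group of $t \cdot n/k$ people be about as well off as if it had filled $t$ seats itself.
The same requirement is natural when a city places $k$ facilities, or when $k$ documents are to summarize a collection.
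In each of these applications, it is common to model dissimilarity by a metric.

\citet{KKK24} formalized this requirement, strengthening the core fairness of \citet{LLSWW21}.
They compare a coalition's total distance to its $t$ closest representatives with its total distance to the best $t$ candidates.
The definition applies to all coalitions, cohesive or not, and for $k=1$ it is the usual notion of metric distortion.
However, it cannot be satisfied with any constant factor, even if all distances are known.

The obstacle is indivisibility.
Consider $k+1$ towns of equal size, far from each other.
Some town receives no seat.
That town falls short of a quota by only a $1/(k+1)$ fraction, so together with a few outsiders it forms an entitled coalition, and this coalition could reduce its cost by a factor of about $k$.
Both of the papers above respond by raising the quota by a factor $\alpha > 1$.
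The best approximation factor is then of order $\alpha/(\alpha-1)$, and \citet{KKK24} show that the \ear of \citet{AL20} attains this order from rankings alone.
They close by asking when a constant factor is possible without augmentation, and they suggest restricting the metric.

We keep the metric arbitrary and allow a lottery.
For the towns, this is the traditional remedy: if the omitted town is drawn at random, then each town is omitted with probability exactly equal to its shortfall.
In general, such a lottery has to be very precise.
Whenever a remote group has $t-\varepsilon$ quotas, it may receive fewer than $t$ seats only with probability $O(\varepsilon)$, however small $\varepsilon$ is.
This must hold for all groups and at all distance scales at once.
Moreover, a rule that sees only rankings does not know which groups are remote, and the groups that might be remote can overlap without being nested.

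Our main contribution (in Section~\ref{sec:main}) is a simple rule that meets all of these requirements.
It runs expanding approvals with half the usual quota to obtain a fractional committee.
It then expands the approvals a second time, and lets candidates whose supporters approve of each other make fair bets for that support.
For every metric consistent with the rankings, the resulting lottery is $O(1)$-proportionally representative in expectation, with no augmentation.
This also relates proportional representation to capacitated $k$-median, a connection that \citet{KKK24} proposed to explore.

Our second contribution (in Section~\ref{sec:known}) concerns known distances.
Here we obtain a smaller constant, and in addition every committee in the support of the lottery attains the optimal order $\alpha/(\alpha-1)$ for all $\alpha > 1$.

\section{The Key Fairness Concepts} \label{sec:concepts}

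There is a set $V$ of $n$ voters, a set $C$ of $m$ candidates, and a pseudo-metric $d$ on $V \cup C$.
A \emph{committee} is a set $R \subseteq C$ of $k \le m$ distinct candidates.
We measure a \emph{coalition} $S \subseteq V$ in quotas, by its \emph{weight} $\mu(S) = |S| \cdot k/n$.
Let $\dsum(X,Y) = \sum_{x \in X, y \in Y} d(x,y)$ and $z_+ = \max\{z,0\}$.
For a point $o$, let $D_t(o,X)$ be the sum of the $t$ smallest distances from $o$ to members of $X$.
For $t \in \{1,\ldots,k\}$, define
\[
  \cost_t(S,R) = \sum_{v \in S} D_t(v,R),
  \qquad
  \opt_t(S) = \min_{C' \subseteq C,\ |C'| = t} \dsum(S,C').
\]

\subsection{Proportional Representation, Ex Post and Ex Ante}

\begin{definition}[\citealp{KKK24}] \label{def:expost}
A committee $R$ is \emph{$(\alpha,\gamma)$-proportionally representative} if $\cost_t(S,R) \le \gamma \cdot \opt_t(S)$ for all $t$ and all coalitions $S$ with $\mu(S) \ge \alpha t$.\footnote{The original definition rounds the quota up to $\ceil{n/k}$. Using $n/k$ only strengthens our positive results, and $n/k$ is an integer in Proposition~\ref{prop:quota}.}
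\end{definition}

For $\alpha = 1$, there are instances requiring $\gamma = \Omega(\sqrt{n})$ \citep{LLSWW21}, and more generally $\gamma = \Omega(\min\{k,n/k\})$.
As $\alpha \to 1$, there are instances requiring $\gamma = \Omega(1/(\alpha-1))$.
The last two bounds are due to \citet{KKK24}.
We study the same inequality for a random committee.

\begin{definition} \label{def:exante}
A lottery over committees is \emph{ex-ante $(\alpha,\gamma)$-proportionally representative} if $\E[\cost_t(S,R)] \le \gamma \cdot \opt_t(S)$ for all $t$ and all coalitions $S$ with $\mu(S) \ge \alpha t$.
\end{definition}

Thus, before the draw, no coalition can gain more than a factor $\gamma$ by leaving with its share of the seats.
Our goal is $\alpha = 1$.
This is the smallest value one can ask for, as we show in Appendix~\ref{app:quota}.

\begin{proposition} \label{prop:quota}
For every $\alpha < 1$, there is an instance in which no lottery is ex-ante $(\alpha,\gamma)$-proportionally representative for any finite $\gamma$.
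\end{proposition}

\subsection{From Coalitions to Points}

Both of our analyses look at the committee from a single candidate $o$.
When $o$ is clear from the context, $V_r$ and $C_r$ denote the voters and the candidates at distance at most $r$ from $o$.
For $X \subseteq C$ with $|X| \ge t$, we have
\begin{equation} \label{eq:layers}
  D_t(o,X) = \int_0^\infty (t - |X \cap C_r|)_+ \, dr .
\end{equation}
The corresponding quantity for the closest $t$ quotas of voters is
\[
  \Delta_t(o) = \int_0^\infty (t - \mu(V_r))_+ \, dr .
\]

\begin{lemma} \label{lem:point}
Let $\mu(S) \ge t$, and write $\opt = \opt_t(S)$. There is a candidate $o$ with the following properties.
\begin{enumerate}
\item For every committee $R$, we have $\cost_t(S,R) \le \opt + |S| \cdot D_t(o,R)$.
\item $|S| \cdot \Delta_t(o) \le \opt$ and $|S| \cdot D_t(o,C) \le 2\opt$.
\item If $\mu(S) \ge \alpha t$ with $\alpha > 1$, then $\mu(V_r) \ge t$ for $r = \frac{\alpha}{\alpha-1} \cdot \frac{\opt}{t|S|}$.
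\end{enumerate}
\end{lemma}

\begin{proof}
Let $C'$ attain $\opt$, and let $o \in C'$ minimize $\dsum(S,o)$, so that $t \cdot \dsum(S,o) \le \opt$.
By the triangle inequality, $D_t(v,R) \le t \cdot d(v,o) + D_t(o,R)$.
Summing over $v \in S$ gives the first property.

Since $\mu(S) \ge t$, we have $(t-\mu(V_r))_+ \le t \cdot |S \setminus V_r|/|S|$.
Integrating gives $|S| \cdot \Delta_t(o) \le t \cdot \dsum(S,o) \le \opt$.
Summing $d(o,c) \le d(v,o) + d(v,c)$ over $v \in S$ and $c \in C'$ gives $|S| \cdot D_t(o,C) \le 2\opt$.

Finally, the average distance from $S$ to $o$ is at most $\opt/(t|S|)$.
By Markov's inequality, at least a $1/\alpha$ fraction of $S$ lies within the stated radius.
\end{proof}

\section{The Ordinal Information Model} \label{sec:ordinal}

In an election, the metric is usually hidden.
Each voter $v$ reports a strict ranking $\succ_v$ of the candidates, and $d$ is \emph{consistent} with the rankings if $c \succ_v c'$ implies $d(v,c) \le d(v,c')$.
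An \emph{ordinal} rule receives only $k$ and the rankings, and its guarantee must hold for every consistent $d$.
It has no direct information about distances between two voters or between two candidates.

We write $A_v(\tau)$ for the top $\tau$ candidates of $v$, and say that $v$ \emph{approves} them at tolerance $\tau$.
The following fact is the only property of the rankings that our analysis uses.

\begin{lemma} \label{lem:sandwich}
Fix a candidate $o$ and radii $y, r \ge 0$, and let $\tau = |C_{y+2r}|$.
Then $C_y \subseteq A_v(\tau) \subseteq C_{y+4r}$ for all $v \in V_r$.
\end{lemma}

\begin{proof}
Let $c \in C_y$.
Every candidate that $v$ ranks at least as high as $c$ is within $y+r$ of $v$, and hence lies in $C_{y+2r}$.
Thus $c \in A_v(\tau)$.
Next, the $\tau$ candidates in $C_{y+2r}$ are all within $y+3r$ of $v$.
The same is therefore true of the top $\tau$ candidates of $v$, so they lie in $C_{y+4r}$.
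\end{proof}

For $k = \alpha = 1$, Definition~\ref{def:exante} is the metric distortion of a randomized single-winner rule.
Hence no ordinal rule achieves $\gamma < 2.112$ \citep{CR22}.

\section{Our Main Result} \label{sec:main}

Our rule gives each voter $k$ \emph{shares}, each of weight $1/n$.
A coalition $S$ thus owns total weight $\mu(S)$, and a seat costs weight $1$.
A share approves the candidates that its owner approves.
It is either \emph{free} or \emph{pledged} to one candidate, and $x_c$ denotes the weight currently pledged to $c$.
We call $c$ \emph{full} if $x_c = 1$, and \emph{fractional} if $0 < x_c < 1$.

The rule has two phases, and in each of them the tolerance grows from $1$ to $m$.
The first phase is deterministic.
A candidate becomes a \emph{nominee} by collecting half a quota of free shares, and then keeps collecting until it is full.
In the second phase, two fractional candidates \emph{bet} whenever each holds a share that approves the other: a fair coin decides which of these two shares changes sides.
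The rule is given as Algorithm~\ref{alg:eal}.

\begin{algorithm}[ht]
\caption{\eal} \label{alg:eal}
\textbf{Input:} Rankings $(\succ_v)_{v \in V}$, committee size $k$ \\
\textbf{Output:} Committee $R$
\begin{algorithmic}
\State Initially, all $kn$ shares are free and there are no nominees.
\For{$\tau = 1, \ldots, m$} \Comment{Phase 1: nomination}
  \While{one of the following steps applies at tolerance $\tau$}
    \State (a) If a free share approves a nominee that is not full, pledge it to that nominee.
    \State (b) If $\ceil{n/2}$ free shares approve a non-nominee $c$, nominate $c$ and pledge them to $c$.
  \EndWhile
\EndFor
\For{$\tau = 1, \ldots, m$} \Comment{Phase 2: betting}
  \While{there are fractional $a \ne b$ such that, at tolerance $\tau$, some share $\sigma$ pledged to $a$ approves $b$ and some share $\sigma'$ pledged to $b$ approves $a$}
    \State With probability $1/2$, move $\sigma$ to $b$; otherwise, move $\sigma'$ to $a$.
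  \EndWhile
\EndFor
\State \Return the set $R$ of full candidates.
\end{algorithmic}
\end{algorithm}

Choices left open by the algorithm are resolved in any fixed way.
The word ``nominee'' always refers to Phase~1; a nominee keeps this name even if it later loses all of its shares.

\begin{theorem} \label{thm:main}
The \eal runs in expected polynomial time and outputs a committee of size $k$.
For every pseudo-metric consistent with the rankings, it is ex-ante $(1,401)$-proportionally representative.
\end{theorem}

We have not optimized the constant.
The analysis has three further consequences.

The first concerns the $k$-median cost $\sum_v \min_{c \in R} d(v,c)$, which has unbounded distortion under ordinal rules \citep{CSV22}.
Let $\textsc{Cap}(u)$ be the minimum total distance of an assignment of the voters to $k$ candidates in which each candidate serves at most $u$ voters.
For $u = n/k$, this is the metric form of the objective of \citet{Monroe95}.

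\begin{corollary} \label{cor:median}
If $k$ divides $n$, the \eal satisfies
\[
  \E\Big[\sum_{v \in V} \min_{c \in R} d(v,c)\Big] \le 401 \cdot \textsc{Cap}(n/k)
\]
for every consistent pseudo-metric.
For every $k \ge 3$, no ordinal rule achieves a finite factor against $\textsc{Cap}(n/(k-1))$.
\end{corollary}

Notice that the capacities constrain only the benchmark; in our committee, each voter uses the closest member.
The other two consequences concern the committee that is actually drawn.
It always satisfies proportionality for solid coalitions \citep{Dummett84}.

\begin{corollary} \label{cor:psc}
If $\mu(S) \ge t$ and all voters in $S$ rank the candidates of a set $P$ above all others, then $|R \cap P| \ge \min\{t,|P|\}$ with probability $1$.
\end{corollary}

With high probability, it also protects all augmented coalitions simultaneously.

\begin{corollary} \label{cor:whp}
Fix a consistent pseudo-metric and $\delta \in (0,1/2]$.
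With probability at least $1-\delta$, the committee $R$ is $\big(\alpha, O(\log(m/\delta)) \cdot \frac{\alpha}{\alpha-1}\big)$-proportionally representative for all $\alpha > 1$.
\end{corollary}

\subsection{Running Time Analysis and Discussion}

\begin{lemma} \label{lem:valid}
After Phase~1, no share is free, and every nominee $c$ has $x_c \in [1/2,1]$.
Phase~2 makes at most $kn^2/2$ bets in expectation, and ends with exactly $k$ full candidates.
\end{lemma}

\begin{proof}
The bounds on $x_c$ are immediate.
Suppose that a share is still free after round $m$ of Phase~1.
Since step~(a) does not apply, all nominees are full.
The number of free shares is then a positive multiple of $n$, and there are fewer than $k \le m$ nominees.
So step~(b) applies, a contradiction.

In Phase~2, all $x_c$ remain multiples of $1/n$ in $[0,1]$, and they sum to $k$.
Each bet increases $\sum_c x_c^2$ by $2/n^2$ in expectation.
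This sum lies in $[0,k]$, which bounds the expected number of bets.
At tolerance $m$, any two fractional candidates can bet, so at most one remains at the end.
Because $\sum_c x_c$ is an integer, none remains.
\end{proof}

Phase~1 has at most $kn$ steps, and each step or bet can be found in polynomial time.
This proves the first sentence of Theorem~\ref{thm:main}.

We next outline the rest of the proof.
Consider the voters within distance $r$ of a candidate $o$.
Among the candidates that all of them approve, betting continues until at most one fractional candidate holds their shares.
The difficulty is that, by this time, some of these voters already approve candidates slightly farther away, and their shares may have moved there.
This can repeat at every tolerance, so the shares can drift arbitrarily far.

We do not try to stop the drift.
Instead, we cut the space around $o$ into annuli of width $4r$, and show that each annulus helps in one of two ways.
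If it contains few nominees, then it can absorb few shares, so there is a moment at which most of the shares are consolidated on its inner side.
If it contains many nominees, then it is likely to contain many winners, because each nominee starts with weight at least $1/2$.

\subsection{Consolidation and Drift: The Key Lemma}

\begin{lemma}[Key Lemma] \label{lem:key}
For every consistent pseudo-metric, every candidate $o$, and every $t \le k$,
\[
  \E[D_t(o,R)] \le 384 \cdot \Delta_t(o) + 8 \cdot D_t(o,C).
\]
\end{lemma}

We prepare the proof with four lemmas.
The first describes the consolidation of shares, and holds for all outcomes of the coins.

\begin{lemma} \label{lem:checkpoint}
Let $P \subseteq Q \subseteq C$, $S \subseteq V$ and $\tau \in \{1,\ldots,m\}$ satisfy $P \subseteq A_v(\tau) \subseteq Q$ for all $v \in S$.
Let $N$ be the number of nominees in $Q \setminus P$, let $t$ be a positive integer, and let
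\begin{equation} \label{eq:h}
  h \ge N + \max\{\, 2(t-\mu(S))_+,\ (t-|P|)_+ \,\}.
\end{equation}
At the end of round $\tau$ of Phase~2, let $f$ be the number of full candidates in $P$, and let $z$ be the largest weight of a non-full candidate in $P$ (or $0$ if there is none).
Then $f + z \ge t - h$.
\end{lemma}

\begin{proof}
A full candidate stays full.
We distinguish two cases according to the state at the end of round $\tau$ of \emph{Phase~1}.
At that time, every pledged share of $S$ is pledged to a nominee in $Q$.

Suppose first that some share of $S$ is free.
Since step~(a) does not apply, all current nominees in $P$ are full; let $f_0 \le f$ be their number.
If $f_0 = |P|$, we are done.
Otherwise $P$ contains a non-nominee.
Since step~(b) does not apply, the free shares of $S$ weigh less than $1/2$, so $\mu(S) < f_0 + N + 1/2$.
Consider the integer $i = t - f_0 - N$.
If $i \ge 1$, then $t - \mu(S) > i - 1/2 \ge i/2$.
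So in any case $i \le 2(t-\mu(S))_+$, which gives $f_0 \ge t - h$.

Suppose now that all shares of $S$ are pledged.
They do not move during the rest of Phase~1, and in the first $\tau$ rounds of Phase~2 they move only to candidates in $Q$.
If two fractional candidates in $P$ both held shares of $S$ at the end of round $\tau$, they could bet, and the round would not have ended.
Hence $\mu(S) \le f + z + N$, and again $f + z \ge t-h$.
\end{proof}

The next lemma is the standard negative dependence property of pairwise rounding (see, e.g., \citealp{CVZ10}).
For $J \subseteq C$ and a weight vector $x$, let $\xi_J(x)$ be a sum of independent Bernoulli variables with means $x_c$ for $c \in J$.

\begin{lemma} \label{lem:super}
For every $J \subseteq C$ and every convex function $\varphi$, the value $F(x) = \E[\varphi(\xi_J(x))]$ is a supermartingale during Phase~2.
\end{lemma}

\begin{proof}
The function $F$ is multilinear, so a bet between $a$ and $b$ changes it by $-\frac{1}{n^2}\, \partial_a \partial_b F(x)$ in expectation.
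This derivative vanishes unless $a,b \in J$.
In that case it equals $\E[\varphi(\xi+2) - 2\varphi(\xi+1) + \varphi(\xi)]$ with $\xi = \xi_{J \setminus \{a,b\}}(x)$, which is non-negative by convexity.
\end{proof}

These supermartingales are bounded and Phase~2 ends almost surely, so optional stopping applies.
For real $h \ge 0$ and integer $j \ge 0$, define
\[
  g(h,j) = \E\big[(h - \mathrm{Bin}(j,1/2))_+\big].
\]
This is at most $h$, non-decreasing in $h$, and non-increasing in $j$.
Every nominee begins Phase~2 with weight at least $1/2$.
So if $J$ is a fixed set of nominees and $x$ is the weight vector at any stopping time of Phase~2, Lemma~\ref{lem:super} gives
\begin{equation} \label{eq:start}
  \E\big[(h - \xi_J(x))_+\big] \le g(h,|J|).
\end{equation}
We now show that a shortfall of $h$ inside $P$ is reduced by every nominee outside $P$.

\begin{lemma} \label{lem:combine}
Under the assumptions of Lemma~\ref{lem:checkpoint}, every set $J$ of nominees disjoint from $P$ satisfies
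\[
  \E\big[(t - |R \cap (P \cup J)|)_+\big] \le g(h,|J|).
\]
\end{lemma}

\begin{proof}
Condition on the history up to the end of round $\tau$ of Phase~2.
Let $x$ be the weight vector at that time, and let $f,z$ be as in Lemma~\ref{lem:checkpoint}.
Let $J'$ be $J$ together with a non-full candidate in $P$ of weight $z$, if there is one.
Then $|R \cap (P \cup J)| \ge f + |R \cap J'|$.
By Lemma~\ref{lem:super}, applied from this time on, the conditional expectation of $(t - |R \cap (P \cup J)|)_+$ is at most
\[
  \E\big[(t-f-\xi_{J'}(x))_+\big]
  = \E\big[(t-f-z-\xi_J(x))_+\big]
  \le \E\big[(h-\xi_J(x))_+\big].
\]
The equality holds because $\E[(i-\zeta)_+] = (i-z)_+$ for an integer $i$ and a Bernoulli variable $\zeta$ of mean $z$.
The inequality is Lemma~\ref{lem:checkpoint}.
Now average over the history and apply \eqref{eq:start}.
\end{proof}

Finally, we bound the total effect of a run of annuli with many nominees.

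\begin{lemma} \label{lem:run}
Let $h > 0$, and let $N > h/4$ be an integer. Then $\sum_{\ell \ge 0} g(h,\ell N) \le 6h$.
\end{lemma}

\begin{proof}
The running number of heads in a sequence of fair coin flips spends an expected two steps at each value $w \ge 0$.
Therefore
\[
  \sum_{j \ge 0} g(h,j) = 2\sum_{w \ge 0} (h-w)_+ \le 2h + h^2 .
\]
Since $g(h,0) = h$ and $g$ is non-increasing in $j$,
\[
  \sum_{\ell \ge 0} g(h,\ell N)
  \le h + \frac{1}{N}\sum_{j \ge 1} g(h,j)
  \le h + \frac{h}{N} + \frac{h^2}{N} \le 6h. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $s(y) = \E[(t - |R \cap C_y|)_+]$.
By \eqref{eq:layers}, we need to bound $\int_0^\infty s(y)\,dy$.
Let $\nu(y,y')$ be the number of nominees in $C_{y'} \setminus C_y$; this number is not random.
For $q = 0,1,2,\ldots$, set $h_q = t/2^q$, and let $r_q$ and $\rho_q$ be the smallest radii with
\begin{equation} \label{eq:radii}
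  \mu(V_{r_q}) \ge t - h_q/8
  \qquad\text{and}\qquad
  |C_{\rho_q}| \ge t - h_q/4 .
\end{equation}
We construct radii $0 = y_0 \le y_1 \le \cdots$ such that, for each $q$,
\begin{align}
  s(y) &\le g(h_q, \nu(y_q,y)) \qquad \text{for all } y \ge y_q, \label{eq:invariant} \\
  \int_{y_q}^{y_{q+1}} s(y)\,dy &\le h_q \rho_q + 24\, h_q r_q. \label{eq:stage}
\end{align}
For $q=0$, inequality \eqref{eq:invariant} follows from \eqref{eq:start} at the end of Phase~2.

Suppose that $y_q$ satisfies \eqref{eq:invariant}.
\emph{Stage $q$} considers the radii $u_\ell = \max\{y_q,\rho_q\} + 4\ell r_q$ for $\ell \ge 0$.
Call annulus $\ell$ \emph{sparse} if $\nu(u_\ell,u_{\ell+1}) \le h_q/4$, and \emph{dense} otherwise.
There are finitely many nominees, so there is a first sparse annulus $L$.
Set $y_{q+1} = u_L$.

We first verify \eqref{eq:invariant} for $q+1$.
Let $S = V_{r_q}$, $P = C_{u_L}$ and $Q = C_{u_{L+1}}$.
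By Lemma~\ref{lem:sandwich}, there is a $\tau$ with $P \subseteq A_v(\tau) \subseteq Q$ for all $v \in S$.
By sparsity, \eqref{eq:radii} and $u_L \ge \rho_q$, the right-hand side of \eqref{eq:h} is at most $h_q/4 + h_q/4 = h_{q+1}$.
So for $y \ge y_{q+1}$, we can apply Lemma~\ref{lem:combine} with $h = h_{q+1}$ and with $J$ the set of nominees in $C_y \setminus P$.
This is the desired inequality.

We next verify \eqref{eq:stage}.
The interval $[y_q,u_0]$ has length at most $\rho_q$, and $s \le h_q$ on it.
Each dense annulus contains at least $N_q = \floor{h_q/4}+1$ nominees.
Hence \eqref{eq:invariant} gives
\begin{equation} \label{eq:dense}
  s(y) \le g(h_q, \ell N_q) \qquad \text{for all } \ell \le L \text{ and } y \ge u_\ell .
\end{equation}
By Lemma~\ref{lem:run}, the integral over $[u_0,u_L]$ is at most $4r_q \cdot 6h_q$.
This completes the construction.

If $y \ge y_q$ for all $q$, then $s(y) \le h_q$ for all $q$, so $s(y) = 0$.
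It therefore suffices to sum \eqref{eq:stage} over $q$.
If $r < r_q$, then $h_q < 8(t-\mu(V_r))$.
The $h_q$ form a geometric sequence with ratio $1/2$, so
\[
  \sum_q h_q r_q = \int_0^\infty \sum_{q:\, r < r_q} h_q \, dr
  \le \int_0^\infty 16\,(t-\mu(V_r))_+ \, dr = 16\,\Delta_t(o).
\]
Similarly, $r < \rho_q$ implies $h_q < 4(t-|C_r|)$, and so $\sum_q h_q\rho_q \le 8\,D_t(o,C)$.
As $24 \cdot 16 = 384$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu(S) \ge t$, and take $o$ from Lemma~\ref{lem:point}.
This candidate does not depend on $R$.
By Lemmas~\ref{lem:point} and~\ref{lem:key},
\[
  \E[\cost_t(S,R)]
  \le \opt_t(S) + |S| \cdot \big(384\,\Delta_t(o) + 8\,D_t(o,C)\big)
  \le (1 + 384 + 16) \cdot \opt_t(S). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:median}]
An assignment attaining $\textsc{Cap}(n/k)$ partitions $V$ into $k$ coalitions of weight exactly $1$.
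Apply Theorem~\ref{thm:main} with $t=1$ to each of them, and sum.
The lower bound is in Appendix~\ref{app:capacity}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:psc}]
We may assume that $P \neq \emptyset$.
Apply Lemma~\ref{lem:checkpoint} with $Q = P$, $\tau = |P|$, $h = 0$, and $\min\{t,|P|\}$ in place of $t$.
Since $f$ is an integer and $z<1$, we obtain $f \ge \min\{t,|P|\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:whp}]
Let $\lambda = \ln(m^3/\delta)$.
Fix $o$ and $t$, and let $r = r(o,t)$ be the smallest radius with $\mu(V_r) \ge t$ and $|C_r| \ge t$.
The construction of the stages used only the inequalities \eqref{eq:radii}, so we may run it with $r_q = \rho_q = r$, for $q = 0,\ldots,\ceil{\log_2 t}$.
Let $L_q = \ceil{16 + 8\lambda/N_q}$.

Suppose that some stage $q$ begins with $L_q$ dense annuli, and take the first such stage.
Since $h_q < 4N_q \le L_qN_q/4$, inequality \eqref{eq:dense} and Hoeffding's inequality give $s(u_{L_q}) \le t e^{-L_qN_q/8} \le te^{-\lambda}$.
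If there is no such stage, consider the last one.
There $h_q \le 1$, so its sparse annulus contains no nominee, and Lemma~\ref{lem:combine} applies with $h=0$ and gives $s(u_L) = 0$.
In both cases, $s(y) \le te^{-\lambda}$ for $y = (1 + 4\sum_q L_q) \cdot r$.

Because $\sum_q 1/N_q \le \sum_q 4/h_q \le 16$, there is a $K = O(\lambda)$, independent of $o$ and $t$, with $1+4\sum_q L_q \le K$.
By a union bound, with probability at least $1-\delta$, for all $o$ and $t$ there are $t$ winners within distance $K \cdot r(o,t)$ of $o$.
In this event, let $\mu(S) \ge \alpha t$, and take $o$ from Lemma~\ref{lem:point}.
By the third part of that lemma,
\[
  D_t(o,R) \le K \sum_{i=1}^t r(o,i)
  \le K \cdot \Big(\frac{\alpha}{\alpha-1} \cdot \frac{\opt_t(S)}{|S|} + D_t(o,C)\Big).
\]
The first two parts now give $\cost_t(S,R) \le \big(1 + K \cdot (\frac{\alpha}{\alpha-1} + 2)\big) \cdot \opt_t(S)$.
\end{proof}

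\section{Proportional Representation with Known Distances} \label{sec:known}

With access to the metric, we can identify the remote groups explicitly.
This lets us remove both the logarithm and the failure probability from Corollary~\ref{cor:whp}.

\begin{theorem} \label{thm:known}
Given the distances, one can sample in polynomial time from a lottery which is ex-ante $(1,57)$-proportionally representative, and whose committees are all $\big(\alpha, 3 + 6 \cdot \frac{\alpha}{\alpha-1}\big)$-proportionally representative for every $\alpha > 1$.
\end{theorem}

We again split each voter into $k$ shares, located at the voter, and we write $\mu$ for the weight of a set of shares.
Let $B(o,r)$ be the set of shares within distance $r$ of a point $o \in V \cup C$.
The algorithm draws a set $Z$ of $k$ shares.
The owners of these shares then take turns, each electing a closest candidate not yet elected.
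The draw respects two families of sets, by means of the following theorem.
Recall that a family is \emph{laminar} if any two of its sets are disjoint or nested.

\begin{theorem}[\citealp{BCKM13}] \label{thm:bckm}
Given two laminar families on a finite set $\Omega$ and a vector $p \in [0,1]^\Omega$, one can sample in polynomial time a set $Z \subseteq \Omega$ such that $\Pr[\sigma \in Z] = p_\sigma$ for all $\sigma \in \Omega$, and such that for every set $X$ in either family, $|Z \cap X|$ always equals $\sum_{\sigma \in X} p_\sigma$ rounded up or down.
\end{theorem}

\paragraph{Bundles.}
The first family is the partition used by \textsc{Fair Greedy Capture} \citep{EM24}.
Repeatedly find a ball of smallest radius that contains $n$ unbundled shares, and make $n$ such shares a \emph{bundle}.

\begin{lemma} \label{lem:bundles}
At least $\floor{\mu(B(o,r))}$ bundles are contained in $B(o,3r)$.
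\end{lemma}

\begin{proof}
As long as $B(o,r)$ contains $n$ unbundled shares, each new bundle lies in a ball of radius at most $r$.
If it meets $B(o,r)$, it is thus contained in $B(o,3r)$.
At least $\floor{\mu(B(o,r))}$ bundles must meet $B(o,r)$ before fewer than $n$ of its shares remain.
\end{proof}

\paragraph{Blocks.}
The second family protects remote groups that fall just short of an integer weight.
For an integer $t \ge 1$, call $M = B(o,r)$ a \emph{cluster of level $t$} if $\mu(M) > t - 1/3$ and the set $M^+ = B(o,3r)$ has $\mu(M^+) < t$.
Decreasing $r$ to the distance of the farthest share in $M$ preserves these conditions, so all clusters can be listed in polynomial time.
We fix one pair $(o,r)$ for each.

For each level separately, scan the clusters by non-increasing weight, and \emph{select} a cluster if it is disjoint from those already selected at that level.
Consider the intersection graph of the selected clusters of levels at most $t$.
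A \emph{$t$-block} is the union of the clusters in one of its connected components.
As $t$ grows, blocks only appear, grow and merge, so the family of all blocks is laminar.

\begin{lemma} \label{lem:blocks}
If clusters $M, M'$ of levels $t \ge t'$ intersect, then $\mu(M \cup M') < t$.
If $M$ is a selected cluster of level $t$, then the $t$-block containing $M$ has weight less than $t$.
\end{lemma}

\begin{proof}
Of two intersecting balls, the one with the smaller radius lies in the other ball with its radius tripled.
So $M' \subseteq M^+$ or $M \subseteq (M')^+$, which proves the first claim.
It also follows that
\[
  \mu(M \cap M') > (t - 1/3) + (t' - 1/3) - t \ge 1/3 .
\]
Moreover, if $t' < t$, then $\mu(M) > t'$ rules out the second inclusion, so $M' \subseteq M^+$.

For the second claim, let $\mathcal{F}$ consist of the selected clusters of levels at most $t$ that meet $M$.
Apart from $M$ itself, they have levels below $t$, so all of them lie in $M^+$.
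Any cluster that meets a member of $\mathcal{F}$ shares weight more than $1/3$ with that member.
Since $\mu(M^+ \setminus M) < 1/3$, it also meets $M$.
Hence $\mathcal{F}$ is an entire connected component, and its union lies in $M^+$.
\end{proof}

We draw $Z$ by applying Theorem~\ref{thm:bckm} to the bundles and the blocks, with $p_\sigma = 1/n$ for every share.
Then $Z$ contains exactly one share from each of the $k$ bundles.

\begin{lemma} \label{lem:draw}
For all $o$, $r$ and $t \le k$, we have $\E[(t - |Z \cap B(o,9r)|)_+] \le 3\,(t-\mu(B(o,r)))_+$.
\end{lemma}

\begin{proof}
Let $X = B(o,r)$ and $\varepsilon = (t-\mu(X))_+$.
By Lemma~\ref{lem:bundles}, the shortfall $(t - |Z \cap B(o,9r)|)_+$ is always at most $\ceil{\varepsilon}$.
This suffices if $\varepsilon = 0$ or $\varepsilon \ge 1/3$.
If $\mu(B(o,3r)) \ge t$, the same lemma shows that the shortfall is $0$.

In the remaining case, $X$ is a cluster of level $t$.
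It meets a selected cluster $M$ of level $t$ with $\mu(M) \ge \mu(X)$, possibly $M = X$.
By Lemma~\ref{lem:blocks}, $\mu(M \cap X) > t - 2\varepsilon$, and $|Z \cap M| \le t$ always.
The shortfall is therefore at most $t - |Z \cap M \cap X|$, whose expectation is less than $2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Fix a candidate $o$.
Suppose that $i$ shares of $Z$ are within distance $y$ of $o$, and that $i$ candidates are within distance $\rho$.
Either all of these candidates are elected, or one of them stays available throughout.
In the latter case, each of the $i$ shares elects a candidate within $y+\rho$ of itself.
In both cases, $i$ winners lie within $2y+\rho$ of $o$.
Summing over $i \le t$ gives
\begin{equation} \label{eq:serial}
  D_t(o,R) \le 2\,D_t(o,Z) + D_t(o,C).
\end{equation}

Now let $\mu(S) \ge t$, and take $o$ from Lemma~\ref{lem:point}.
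Integrating Lemma~\ref{lem:draw} over $r$ gives $\E[D_t(o,Z)] \le 27\,\Delta_t(o)$.
With \eqref{eq:serial} and Lemma~\ref{lem:point}, this yields $\E[\cost_t(S,R)] \le (1 + 54 + 2) \cdot \opt_t(S)$.

If $\mu(S) \ge \alpha t$, let $r$ be the radius in the third part of Lemma~\ref{lem:point}.
By Lemma~\ref{lem:bundles}, $D_t(o,Z) \le 3tr$ for every draw.
Hence $\cost_t(S,R) \le \big(1 + 6 \cdot \frac{\alpha}{\alpha-1} + 2\big) \cdot \opt_t(S)$.
\end{proof}

\section{Related Work} \label{sec:related}

\subsection{Multi-Winner Metric Distortion}

For a single winner, the optimal randomized distortion lies between $2.112$ \citep{CR22} and $2.138$ \citep{CFHRWY26,Shah26}.
For committees in which each voter uses the closest member, rankings alone allow no constant distortion \citep{AZ18,CSV22}.
Positive results have used additional information, such as candidate locations \citep{AZ18} or distance queries \citep{BCFRSS24,PS25}, or additional winners \citep{BCFRSS24}.
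Corollary~\ref{cor:median} uses neither, and instead compares with the best solution in which all constituencies have equal size.

\subsection{The Core and Proportionality in Social Choice}

The closest work is that of \citet{LLSWW21} and \citet{KKK24}, whose definitions we use.
Without augmentation, the latter paper gives the factor $O(n/k)$.
Our first phase is the \ear of \citet{AL20} with a lower threshold for entry.

Lotteries are an established response to empty cores.
\citet{CJMW20} introduced stable lotteries, which bound the expected \emph{number} of voters who prefer a deviation.
\citet{ALSVW23} combine ex-ante and ex-post guarantees for approval ballots.
In metric spaces, \citet{EM24} study panels drawn from the voters themselves.
They show that uniform selection satisfies an approximate ex-ante core in the counting sense, and that \textsc{Fair Greedy Capture}, which uses the distances, satisfies an approximate core ex post.
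Counting notions do not register how much a coalition loses in a bad draw, whereas Definition~\ref{def:exante} does.
For example, uniform selection has no finite factor under our definition, because it can miss a remote group that holds a full quota.

\subsection{Clustering, Fairness and Dependent Rounding}

\citet{CFLM19} introduced proportionally fair clustering, in which every member of a deviating coalition must gain.
This weaker requirement needs neither augmentation nor randomization.
The optimal factor from rankings is $2+\sqrt{5}$ \citep{KKK24,KP25}, and with known distances it lies between $2.1508$ \citep{CDO26} and $1+\sqrt{2}$.

Our bets are a small-step form of pivotal sampling \citep{DT98} and dependent rounding \citep{Srinivasan01}.
Passing through fractional openings of at least $1/2$ is a familiar step in rounding the $k$-median linear program \citep{CGTS02,CL12}.
Laminar families guide the rounding in fault-tolerant facility location and $k$-median \citep{BSS10,HHLLS16}, and \citet{HLPST18} study guarantees on each client's expected distance.
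Section~\ref{sec:known} is close in spirit to this line of work.
All of these algorithms use the distances to decide what to round together.
The new element in Section~\ref{sec:main} is that the voters' approvals make this decision, together with the annulus argument showing that the resulting drift costs only a constant factor.

\section{Concluding Remarks and Open Questions} \label{sec:conclusion}

A lottery can give every coalition a constant-factor guarantee at its exact quota, in every metric space and from rankings alone.
Since no deterministic rule can do so even with known distances, randomization improves the optimal factor from polynomial to constant.

Several questions remain.
Our constant $401$ is far from the lower bound of $2.112$.
We do not know whether an ordinal rule can match both guarantees of Theorem~\ref{thm:known} up to constants; Corollary~\ref{cor:whp} loses a logarithmic factor and can fail with small probability.
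Our results also leave the gap for deterministic proportionally fair clustering untouched.
Finally, it would be interesting to know whether Corollary~\ref{cor:median} still holds, for some ordinal rule, when the elected committee must also respect the capacities.

\begin{thebibliography}{99}

\bibitem[Anshelevich and Zhu(2018)]{AZ18}
E.~Anshelevich and W.~Zhu.
Ordinal approximation for social choice, matching, and facility location problems given candidate positions.
arXiv:1805.03103, 2018.

\bibitem[Aziz and Lee(2020)]{AL20}
H.~Aziz and B.~E. Lee.
The expanding approvals rule: Improving proportional representation and monotonicity.
\emph{Social Choice and Welfare}, 54, 2020.

\bibitem[Aziz et~al.(2023)]{ALSVW23}
H.~Aziz, X.~Lu, M.~Suzuki, J.~Vollen, and T.~Walsh.
Best-of-both-worlds fairness in committee voting.
arXiv:2303.03642, 2023.

\bibitem[Budish et~al.(2013)]{BCKM13}
E.~Budish, Y.-K. Che, F.~Kojima, and P.~Milgrom.
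Designing random allocation mechanisms: Theory and applications.
\emph{American Economic Review}, 103(2), 2013.

\bibitem[Burkhardt et~al.(2024)]{BCFRSS24}
J.~Burkhardt, I.~Caragiannis, K.~Fehrs, M.~Russo, C.~Schwiegelshohn, and S.~Shyam.
Low-distortion clustering with ordinal and limited cardinal information.
arXiv:2402.04035, 2024.

\bibitem[Byrka et~al.(2010)]{BSS10}
J.~Byrka, A.~Srinivasan, and C.~Swamy.
Fault-tolerant facility location: A randomized dependent LP-rounding algorithm.
In \emph{IPCO}, 2010.

\bibitem[Cai et~al.(2026)]{CFHRWY26}
Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye.
Stable voting rules on the edge of optimal metric distortion.
arXiv:2609.08259, 2026.

\bibitem[Caragiannis et~al.(2022)]{CSV22}
I.~Caragiannis, N.~Shah, and A.~A. Voudouris.
The metric distortion of multiwinner voting.
arXiv:2201.13332, 2022.

\bibitem[Charikar et~al.(2002)]{CGTS02}
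M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys.
A constant-factor approximation algorithm for the $k$-median problem.
\emph{Journal of Computer and System Sciences}, 65(1), 2002.

\bibitem[Charikar and Li(2012)]{CL12}
M.~Charikar and S.~Li.
A dependent LP-rounding approach for the $k$-median problem.
In \emph{ICALP}, 2012.

\bibitem[Charikar and Ramakrishnan(2022)]{CR22}
M.~Charikar and P.~Ramakrishnan.
Metric distortion bounds for randomized social choice.
In \emph{SODA}, 2022.

\bibitem[Chekuri et~al.(2010)]{CVZ10}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Dependent randomized rounding via exchange properties of combinatorial structures.
In \emph{FOCS}, 2010.

\bibitem[Chen et~al.(2019)]{CFLM19}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala.
Proportionally fair clustering.
In \emph{ICML}, 2019.

\bibitem[Cheng et~al.(2020)]{CJMW20}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
Group fairness in committee selection.
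\emph{ACM Transactions on Economics and Computation}, 8(4), 2020.

\bibitem[Cookson et~al.(2026)]{CDO26}
B.~Cookson, E.~Deltl, and Y.~Oh.
Improved lower bounds for proportionally fair clustering.
arXiv:2606.07285, 2026.

\bibitem[Deville and Till\'e(1998)]{DT98}
J.-C. Deville and Y.~Till\'e.
Unequal probability sampling without replacement through a splitting method.
\emph{Biometrika}, 85(1), 1998.

\bibitem[Dummett(1984)]{Dummett84}
M.~Dummett.
\emph{Voting Procedures}.
Oxford University Press, 1984.

\bibitem[Ebadian and Micha(2024)]{EM24}
S.~Ebadian and E.~Micha.
Boosting sortition via proportional representation.
arXiv:2406.00913, 2024.

\bibitem[Hajiaghayi et~al.(2016)]{HHLLS16}
M.~Hajiaghayi, W.~Hu, J.~Li, S.~Li, and B.~Saha.
A constant factor approximation algorithm for fault-tolerant $k$-median.
\emph{ACM Transactions on Algorithms}, 12(3), 2016.

\bibitem[Harris et~al.(2018)]{HLPST18}
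D.~G. Harris, S.~Li, T.~Pensyl, A.~Srinivasan, and K.~Trinh.
Approximation algorithms for stochastic clustering.
arXiv:1809.02271, 2018.

\bibitem[Kalayci et~al.(2024)]{KKK24}
Y.~H. Kalayci, D.~Kempe, and V.~Kher.
Proportional representation in metric spaces and low-distortion committee selection.
In \emph{AAAI}, 2024.

\bibitem[Kellerhals and Peters(2025)]{KP25}
L.~Kellerhals and J.~Peters.
Proportional clustering, the $\beta$-plurality problem, and metric distortion.
arXiv:2502.10068, 2025.

\bibitem[Li et~al.(2021)]{LLSWW21}
B.~Li, L.~Li, A.~Sun, C.~Wang, and Y.~Wang.
Approximate group fairness for clustering.
In \emph{ICML}, 2021.

\bibitem[Monroe(1995)]{Monroe95}
B.~L. Monroe.
Fully proportional representation.
\emph{American Political Science Review}, 89(4), 1995.

\bibitem[Pulyassary and Swamy(2025)]{PS25}
H.~Pulyassary and C.~Swamy.
Constant-factor distortion mechanisms for $k$-committee election.
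arXiv:2501.19148, 2025.

\bibitem[Shah(2026)]{Shah26}
N.~Shah.
Draw, then draw: The metric distortion of random-size stable lotteries.
arXiv:2608.29308, 2026.

\bibitem[Srinivasan(2001)]{Srinivasan01}
A.~Srinivasan.
Distributions on level-sets with applications to approximation algorithms.
In \emph{FOCS}, 2001.

\end{thebibliography}

\appendix

\section{Lower-Bound Examples}

\subsection{Smaller Quotas} \label{app:quota}

\begin{proof}[Proof of Proposition~\ref{prop:quota}]
We use the towns from the introduction, a construction of the kind used by \citet{KKK24}.
Choose $k$ with $k/(k+1) \ge \alpha$.
There are $k+1$ locations at pairwise distance $1$, each with $k$ voters and one candidate.
The voters at any one location have weight $k/(k+1) \ge \alpha$, and their value of $\opt_1$ is $0$.
Under any lottery, the candidate at some location is omitted with positive probability, so the voters there have positive expected cost.
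\end{proof}

\subsection{Larger Capacities} \label{app:capacity}

We prove the second claim of Corollary~\ref{cor:median} by adapting the usual example for unbounded $k$-median distortion (cf.\ \citealp{CSV22}).
Let $k \ge 3$.
There are four locations $a,a',b,b'$ with $k$ voters each, and $k-3$ further locations with $2k$ voters each.
Each of the $k+1$ locations has one candidate.
Thus $n = 2k(k-1)$, and the capacity is $n/(k-1) = 2k$.
Every voter ranks the local candidate first.
The voters at $a$ and $a'$ rank each other's candidate second, and so do the voters at $b$ and $b'$.
The rest of each ranking is arbitrary.

Let $d_a$ put $a$ and $a'$ at distance $0$, and all other pairs of distinct locations at distance $1$.
Define $d_b$ in the same way for $b$ and $b'$.
Both pseudo-metrics are consistent with the rankings, and both have $\textsc{Cap}(2k) = 0$.
A committee omits exactly one candidate.
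Its cost is $0$ under $d_a$ only if that candidate is at $a$ or $a'$, and under $d_b$ only if it is at $b$ or $b'$.
Hence every lottery has positive expected cost under at least one of the two.

\end{document}
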